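\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm, mathrsfs, hyperref}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title[Real analytic functions on a half-line]{Complemented subspaces of the space of real analytic functions on a half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the space $\A[0,\infty)$ of real analytic functions on a closed half-line is indecomposable up to $(LB)$-spaces, and we determine all its complemented subspaces up to isomorphism. This space has the bounded approximation property but no finite-dimensional decomposition, and it is not isomorphic to its square. It follows that $\A(\R)$ is not primary, and that the spaces of real analytic functions on two intervals are isomorphic if and only if the intervals are homeomorphic.
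\end{abstract}
\maketitle

\section{Introduction}
Much of our knowledge about bases in function spaces, and about their isomorphic classification, comes from cutting these spaces into complemented pieces, see e.g.\ \cite{DN, MV, Vogt}. For weighted spaces of functions that are analytic near the real line, the answers are given by power series spaces. Langenbruch \cite{L2012, L2016} identified $(LB)$-spaces of rapidly decreasing analytic germs with duals of power series spaces of finite type. Debrouwere \cite{D} used the structure of the complemented subspaces of $s$ to identify Fr\'echet spaces of entire functions with rapid decay on strips with power series spaces of infinite type. For doubling weights he deduced that these spaces are stable, that is, isomorphic to their squares.

When no growth conditions are imposed, the situation is very different. For an interval $I \subseteq \R$ with non-empty interior, let
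$$
\A(I) := \varprojlim_{J} H(J)
$$
be the space of real analytic functions on $I$. Here $J$ runs through the compact subintervals of $I$, and $H(J)$ is the $(LB)$-space of germs of holomorphic functions on $J$. If $I$ is compact, then $\A(I) \cong \Lambda_0'(n)$. On the other hand, Doma\'nski and Vogt \cite{DV} proved that the space of real analytic functions on an open connected subset of $\R^d$ has no Schauder basis, and that its metrizable complemented subspaces are finite-dimensional. Its Fr\'echet quotients were described in \cite{DFV}; see \cite{Dom} for a survey. Three questions arise. What are the complemented subspaces of a space of real analytic functions? Is such a space stable? Can it be represented by sequences if one allows finite-dimensional blocks in place of basis vectors?

We answer all three questions for the half-line. Note that $\A[0,\infty)$ is isomorphic to the space of even real analytic functions on $\R$, and to the space of radial real analytic functions on $\R^d$.

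\begin{theorem}\label{main-1} \mbox{}
\begin{itemize}
\item[$(i)$] If $\A[0,\infty) = E \oplus F$ is a topological direct sum, then exactly one of $E$ and $F$ is an $(LB)$-space, and the other one is isomorphic to $\A[0,\infty)$.
\item[$(ii)$] Up to isomorphism, the infinite-dimensional complemented subspaces of $\A[0,\infty)$ are $\A[0,\infty)$ itself and the spaces $\Lambda'_0(\beta)$ with $n = O(\beta_n)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main-2} \mbox{}
\begin{itemize}
\item[$(i)$] In every Schauder decomposition of $\A[0,\infty)$, one block is isomorphic to $\A[0,\infty)$ and the closed span of all other blocks is an $(LB)$-space.
\item[$(ii)$] The identity of $\A[0,\infty)$ is the pointwise limit of a sequence of finite rank operators, but not of a sequence of finite rank projections.
\end{itemize}
\end{theorem}

Thus, modulo $(LB)$-spaces, a classical function space shows the indecomposability that in Banach space theory was first obtained by the construction of Gowers and Maurey \cite{GM}. In particular, $\A[0,\infty)$ is not stable and is not isomorphic to $\A(\R)$ (see Theorem \ref{intervals}). By contrast, $C^\infty[0,\infty)$ and $C^\infty(\R)$ are both isomorphic to $s^{\N}$.

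Let us describe the proof. We do not use linear topological invariants. Instead, we study an arbitrary operator $T$ through the holomorphic function $T(e^{\zeta \, \cdot})(z)$. Its growth along a sequence of scales $|\zeta| \to \infty$ determines a function $\phi$, the \emph{type} of $T$. Roughly speaking, at these scales $Tf$ on $[0,a]$ depends only on $f$ on $[0,\phi(a)]$. In Section \ref{sect-T} we prove a non-commutative theorem of Titchmarsh type: if $ST=0$, then the composition of the two types is constant away from the origin. For this we show that types are locally Lipschitz. We then show that, where the type has a positive derivative, the operator looks like a change of variable combined with a differential operator of infinite order, and that the product of two such operators cannot be exponentially small. In Section \ref{sect-C} we apply this to a projection and its complement.

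Several ideas are borrowed. Plurisubharmonic limit functions are used as in \cite{Azarin, HS}. Lemma \ref{key} is a quantitative relative of Kashiwara's watermelon theorem, see \cite{H3}. The proof of Lemma \ref{product} combines the sliding paraboloid form of the Alexandrov--Bakelman--Pucci estimate \cite{Cabre, Savin} with a contour deformation in the style of \cite{Sj}. The fact that the periodic functions are complemented in $\A(\R)$ is known \cite{L1994}; Lemma \ref{copy} is a localized version of it.

\section{Real analytic functions on a half-line}
This section fixes the notation and collects the basic estimates. Functions are complex-valued and operators are linear and continuous. For $a, \varepsilon > 0$ we put
$$
D(a,\varepsilon) := \{ z \in \C \mid \operatorname{dist}(z,[0,a]) < \varepsilon \}, \qquad \|f\|_{a,\varepsilon} := \sup_{D(a,\varepsilon)} |f|, \qquad \|f\|_a := \max_{[0,a]}|f|.
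$$
We let $\|f\|_{a,\varepsilon} = \infty$ if $f$ has no holomorphic extension to $D(a,\varepsilon)$. Thus
$$
H[0,a] = \varinjlim_{\varepsilon \to 0} H^\infty(D(a,\varepsilon)), \qquad X := \A[0,\infty) = \varprojlim_{a \to \infty} H[0,a].
$$
A bounded subset of $H[0,a]$ is relatively compact, and it is bounded in one of the steps. The mapping $(f,g) \mapsto f(x^2) + xg(x^2)$ is an isomorphism
\begin{equation}\label{square}
X \times X \cong \A(\R).
\end{equation}
Since $\A(\R)$ is barrelled \cite{Martineau}, so is $X$. The space $X$ is not a countable union of bounded sets $B_n$, because some entire function satisfies $|f(n)| > \sup_{g \in B_n}|g(n)|$ for all $n$. In particular, $X$ is not an $(LB)$-space.

Let $\beta$ be an increasing sequence of positive numbers with $\log n = o(\beta_n)$. The strong dual of the power series space $\Lambda_0(\beta)$ of finite type is
$$
\Lambda'_0(\beta) = \{ (c_n)_{n \geq 1} \mid \exists \varepsilon > 0 \, : \, \sup_n |c_n| e^{\varepsilon \beta_n} < \infty \}.
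$$
Expansion in Chebyshev polynomials shows that $H[0,a] \cong \Lambda'_0(n)$.

We write $\re^+\zeta = \max\{\re \zeta, 0\}$ and $\C_+ = \{ \re \zeta > 0\}$. Two forms of the two-constants theorem will be used repeatedly.
\begin{itemize}
\item[(T1)] For all $a,\eta,\theta > 0$ there is $\delta > 0$ such that a subharmonic function which is $\leq 1$ on $D(a,\eta)$ and $\leq 0$ on $[0,a]$ is $\leq \theta$ on $D(a,\delta)$.
\item[(T2)] Let $x_1 \in \R$ and let $h$ be subharmonic and bounded above on the half-disc $\{|z-x_1| < r, \im z > 0\}$. Suppose that, with finitely many exceptions, its upper boundary limits are $\leq A$ on the arc and $\leq 0$ on the diameter, where $A \geq 0$. Then $h(z) \leq CA \im z/r$ for $|z - x_1| \leq r/2$, with an absolute constant $C$.
\end{itemize}

Let $\mathcal{T}$ be an equicontinuous set of operators on $X$. For every $a > 0$ there is $b = b(a) > 0$ such that
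\begin{equation}\label{ab}
\forall \varepsilon > 0 \, \exists M > 0 \, \forall T \in \mathcal{T} \, \forall f \in X \, : \, \|Tf\|_a \leq M \|f\|_{b,\varepsilon}.
\end{equation}
We need a uniform version of a standard factorization property (cf.\ \cite[Section 2]{DN}).

\begin{lemma}\label{factor}
Let $\mathcal{T}$ be equicontinuous and let $a,b$ satisfy \eqref{ab}. Then each $T \in \mathcal{T}$ extends uniquely to an operator $H[0,b] \to H[0,a]$. Moreover, for every $\varepsilon > 0$ there are $\delta, M > 0$ such that $\|Tf\|_{a,\delta} \leq M\|f\|_{b,\varepsilon}$ for all $T \in \mathcal{T}$ and $f \in H[0,b]$.
\end{lemma}
\begin{proof}
The function $\sigma(z) = z/(1+z)$ maps $\{\re z > -1/2\}$ conformally onto the unit disc. Put $g_j = C_j(2\sigma/\sigma(b) - 1) \in X$, where $C_j$ is the $j$th Chebyshev polynomial. Given $\varepsilon$, there is $\theta > 0$ such that every $f$ with $\|f\|_{b,\varepsilon} \leq 1$ has an expansion $f = \sum_j c_jg_j$ with $|c_j| \leq 2e^{-3\theta j}$. Choose $\varepsilon' \leq \varepsilon$ with $\|g_j\|_{b,\varepsilon'} \leq e^{\theta j}$ for all $j$. The expansion converges for $\| \cdot \|_{b,\varepsilon'}$, so $X$ is dense in $H[0,b]$.

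For some $A > 1$ the sequence $(A^{-j}g_j)_j$ is bounded in $X$. Hence there are $\eta, M > 0$ such that
$$
\|Tg_j\|_{a,\eta} \leq MA^j, \qquad \|Tg_j\|_a \leq Me^{\theta j}, \qquad T \in \mathcal{T}, \, j \in \N,
$$
the second inequality being a consequence of \eqref{ab}. By (T1), $\|Tg_j\|_{a,\delta} \leq Me^{2\theta j}$ for some $\delta > 0$. Thus $\sum_j c_jTg_j$ converges in $H^\infty(D(a,\delta))$ and satisfies the required bound. If $f \in X$, its sum is $Tf$ by \eqref{ab}.
\end{proof}

The \emph{symbol} of an operator $T$ on $X$ is $\widehat{T}(z,\zeta) := T(e^{\zeta \, \cdot})(z)$. Let $\mathcal{T}$ be equicontinuous and $a > 0$. By Lemma \ref{factor} and \eqref{ab}, there are $\eta, C > 0$ such that the symbols of all $T \in \mathcal{T}$ are holomorphic on $D(a,\eta) \times \C$ and satisfy
\begin{align}
|\widehat{T}(z,\zeta)| &\leq Ce^{C|\zeta|}, && z \in D(a,\eta), \label{S1} \\
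|\widehat{T}(x,\zeta)| &\leq M_\varepsilon e^{b(a)\re^+\zeta + \varepsilon|\zeta|}, && x \in [0,a], \, \varepsilon > 0. \label{S2}
\end{align}

We call an operator on $X$ \emph{small} if it extends to an operator $H[0,b] \to X$ for some $b > 0$. Finite sums of small operators are small. The range of a small projection is isomorphic to a complemented subspace of $H[0,b]$, and is therefore an $(LB)$-space. In particular, the identity is not small.

\begin{lemma}\label{small}
Let $T$ be an operator on $X$ and let $c > 0$. Suppose that for every $a > 0$ there is $M > 0$ such that $|\widehat{T}(x,\zeta)| \leq Me^{c|\zeta|}$ on $[0,a] \times \C$. Then $T$ is small.
\end{lemma}
\begin{proof}
Fix $a$ and choose $b \geq c$ as in \eqref{ab}. For $x \in [0,a]$ put $B_x(w) = T\big((w - \cdot\,)^{-1}\big)(x)$. These functions are holomorphic and locally bounded on $\C \setminus [0,b]$, uniformly in $x$. The Laurent series of $B_x$ at infinity is $\sum_k \partial_\zeta^k\widehat{T}(x,0)w^{-k-1}$. By Cauchy's inequalities it converges for $|w| > c$, with bounds independent of $x$. Hence the $B_x$ extend holomorphically to $\C \setminus [0,c]$ and are locally bounded there, uniformly in $x$. If $f \in X$ and $\|f\|_{c,\varepsilon} < \infty$, Cauchy's formula and a deformation of the contour give
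$$
Tf(x) = \frac{1}{2\pi i}\int_{\partial D(c,\varepsilon/2)} f(w)B_x(w) dw, \qquad x \in [0,a].
$$
So \eqref{ab} holds with $b = c$ for every $a$, and Lemma \ref{factor} applies.
\end{proof}

\section{A Titchmarsh theorem for operators}\label{sect-T}
In this section we define types and show that the relation $ST = 0$ restricts them severely.

\subsection{Limit functions and types}
Let $(T_n)_n$ be an equicontinuous sequence of operators on $X$ and let $N_n \to \infty$ be positive numbers. By \eqref{S1}, there is a connected complex neighbourhood $\Omega$ of $[0,\infty)$ such that the functions
$$
u_n(z,\zeta) := \frac{1}{N_n}\log^+|\widehat{T}_n(z,N_n\zeta)|
$$
are plurisubharmonic and locally uniformly bounded on $\Omega \times \C$. A subsequence converges in $L^1_{\mathrm{loc}}$ to a plurisubharmonic function $u \geq 0$ \cite[Theorem 4.1.9]{H1}. If the whole sequence converges, we call $u$ the \emph{limit function} of $(T_n,N_n)_n$. In that case the following holds.
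\begin{itemize}
\item[(H1)] $\limsup_n \max_K (u_n - g) \leq \max_K (u - g)$ if $K$ is compact and $g$ is continuous on $K$.
\item[(H2)] Let $g$ be continuous on an open set $V \subseteq \C$. If $u_n(x,\zeta) \leq g(\zeta)$ on $[0,a] \times V$ for infinitely many $n$, then $u(x,\zeta) \leq g(\zeta)$ on $[0,a] \times V$.
\end{itemize}
Property (H1) is Hartogs' lemma \cite[Theorem 4.1.9]{H1}. For (H2), let $V' \Subset V$ be open and $\theta > 0$. By (T1), the same $u_n$ satisfy $u_n \leq g + \theta$ on a fixed open set $D(a,\delta) \times V'$, and this inequality passes to the limit.

From \eqref{S1}, \eqref{S2} and (H2) we get
\begin{equation}\label{u-bounds}
u \leq C|\zeta| \text{ on } D(a,\eta) \times \C, \qquad u \leq b(a)\re^+\zeta \text{ on } [0,a] \times \C.
\end{equation}
The \emph{type} of $u$ is the non-decreasing function
$$
\phi(a) := \sup \left\{ \frac{u(x,\zeta)}{\re \zeta} \,\middle|\, 0 \leq x \leq a, \, \zeta \in \C_+ \right\}, \qquad a > 0.
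$$
Thus $0 \leq \phi(a) \leq b(a)$, and $u(x,\zeta) \leq \phi(a)\re^+\zeta$ for $0 \leq x \leq a$. Our goal is the following result.

\begin{proposition}\label{Titchmarsh}
Let $(S_n)_n$ and $(T_n)_n$ be equicontinuous sequences with $S_nT_n = 0$ for all $n$. Suppose that $(S_n,N_n)_n$ and $(T_n,N_n)_n$ have limit functions, with types $\phi$ and $\psi$, respectively. Let $a > 1$ and $\max\{1,\phi(1)\} \leq c < \phi(a)$. Then $\psi$ is constant on $[c,\phi(a)]$.
\end{proposition}

We first show that the type controls the limit function at complex points as well.

\begin{lemma}\label{key}
The type $\phi$ of a limit function $u$ is locally Lipschitz on $(0,\infty)$. For every compact interval $J \subset (0,\infty)$ there are $r, C > 0$ such that
\begin{equation}\label{key-ineq}
u(z,\zeta) \leq \phi(x_1)\re\zeta + C|\re((z-x_1)\zeta)| + C|z-x_1|^2\re\zeta
\end{equation}
for all $x_1 \in J$, $|z - x_1| < r$ and $\zeta \in \C_+$.
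\end{lemma}
\begin{proof}
Choose $a$ and $r$ such that the closed discs of radius $2r$ centred in $J$ lie in the set $D(a,\eta)$ from \eqref{u-bounds} and have their real diameters in $(0,a)$. Fix $x_1 \in J$, $\zeta_0 \in \C_+$, and $z_0$ with $|z_0 - x_1| < r$ and $\im z_0 > 0$. Put
$$
\zeta(z) = i\xi + \frac{i\lambda}{z - x_1}, \qquad \xi = -\frac{\re((z_0-x_1)\zeta_0)}{\im z_0}, \qquad \lambda = \frac{|z_0-x_1|^2\re\zeta_0}{\im z_0}.
$$
Then $\zeta(z_0) = \zeta_0$ and $\re\zeta(z) = \lambda\im z/|z-x_1|^2$. Let $0 < \rho < r$ and $\gamma = \phi(x_1+\rho)$. The function
$$
h(z) = u(z,\zeta(z)) - \gamma\re\zeta(z)
$$
is subharmonic on the upper half-disc with centre $x_1$ and radius $2r$. On the arc it is at most $C(|\xi| + \lambda)$, by \eqref{u-bounds}. At a real point $x \neq x_1$ the number $\zeta(x)$ is purely imaginary, so the upper limit of $h$ there is at most $0$.

We claim that $h$ is bounded above near $x_1$. For fixed $\zeta \in \C_+$ we have $u(x,\zeta) \leq \gamma\re\zeta$ when $|x - x_1| \leq \rho$. Hence (T2) gives
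$$
u(z,\zeta) - \gamma\re\zeta \leq C_\rho|\zeta|\im z, \qquad |z - x_1| \leq \rho/2, \, \im z > 0.
$$
As $|\zeta(z)|\im z$ is bounded, the claim follows. Now (T2) yields $h(z_0) \leq C(|\xi|+\lambda)\im z_0$, with $C$ independent of $\rho$, $x_1$, $z_0$ and $\zeta_0$. Letting $\rho \to 0$, we obtain \eqref{key-ineq} for $\im z > 0$, with $\phi(x_1+)$ in place of $\phi(x_1)$. The case $\im z < 0$ follows by considering $u(\bar z,\bar\zeta)$, and the case of real $z$ then follows from the sub-mean value inequality.

Taking $z$ real, we find $\phi(x) \leq \phi(x_1+) + C'(x - x_1)$ for $x_1 < x < x_1 + r$. So $\phi(x) \leq \phi(x_2) + C'(x-x_1)$ if in addition $x_1 < x_2 < x$. Letting $x_1 \to x_2$ shows that $\phi$ is locally Lipschitz. In particular, $\phi(x_1+) = \phi(x_1)$.
\end{proof}

Next, we magnify the symbols near a point where the type increases. We use parameters $\delta, t, n$ depending on an index $j \to \infty$, chosen in the following order:
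\begin{equation}\label{order}
\delta = 1/j; \qquad t \text{ large in terms of } j; \qquad n \text{ large in terms of } j \text{ and } t.
\end{equation}
Any finite number of requirements of this kind can be met simultaneously. We put
$$
N := tN_n, \qquad \nu := \delta N,
$$
and we always require that $\nu \to \infty$. The notation $o(\cdot)$ refers to $j \to \infty$.

\begin{lemma}\label{blow-up}
Let $(T_n,N_n)_n$ have a limit function $u$ of type $\phi$. Let $x_0 > 0$ and suppose that $\kappa = \phi'(x_0)$ exists and is positive. For parameters as in \eqref{order}, the functions
$$
p(w,\zeta) = \widehat{T}_n(x_0 + \delta w/\kappa, N\zeta)e^{-N(\phi(x_0) + \delta w)\zeta}
$$
satisfy $\nu^{-1}\log|p| \to 0$ in $L^1_{\mathrm{loc}}(\C \times \C_+)$.
\end{lemma}
\begin{proof}
Each compact subset of $\C \times \C_+$ lies in the domain of $p$ for large $j$. Apply \eqref{key-ineq} with $z = x_0 + \delta w/\kappa$ and $x_1 = x_0 + \delta\re(w\zeta)/(\kappa\re\zeta)$. The middle term vanishes, and we obtain
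$$
t^{-1}u(x_0 + \delta w/\kappa, t\zeta) \leq \re((\phi(x_0) + \delta w)\zeta) + o(\delta),
$$
uniformly in $t > 0$ and locally uniformly in $(w,\zeta)$. By (H1), $\log|p| \leq o(\nu)$ locally uniformly.

For a lower bound, consider the subharmonic function $U(\zeta) = \max_{0 \leq x \leq x_0}u(x,\zeta)$. We use the following classical fact \cite[Theorem 16.1.8]{H2}: if $U$ is subharmonic on $\C_+$ and $\gamma = \sup U(\zeta)/\re\zeta$ is finite, then $t^{-1}U(t\zeta) \to \gamma\re\zeta$ in $L^1_{\mathrm{loc}}(\C_+)$ as $t \to \infty$. In our case $\gamma = \phi(x_0)$, which is positive because $\kappa > 0$. By this fact and (H2), for $t$ and then $n$ large there are $x \in [0,x_0]$ and $\zeta$ with $|\zeta - 2| < 1$ such that
$$
t^{-1}u_n(x,t\zeta) > \phi(x_0)\re\zeta - \delta^2.
$$
If $x \leq x_0 - \delta^{3/2}$, then (H1) bounds the left-hand side by $\phi(x_0 - \delta^{3/2})\re\zeta + \delta^2$. Since $\kappa > 0$, this is impossible for large $j$. Hence $x = x_0 + \delta w/\kappa$ with $w = o(1)$, and $\log|p(w,\zeta)| \geq -o(\nu)$.

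It follows that the sequence $\nu^{-1}\log|p|$ is relatively compact in $L^1_{\mathrm{loc}}$. Each of its plurisubharmonic limits is $\leq 0$ and, by Hartogs' lemma, attains the value $0$. By the maximum principle, it vanishes identically.
\end{proof}

We also need to know that a bound for the type localizes a functional at the given scale.

\begin{lemma}\label{support}
Let $b \geq 1$, let $\mathcal{M} \subset H[0,b]'$ be equicontinuous, and let $\eta, C, \theta > 0$. There are $R, N_0 > 0$ with the following property. If $N \geq N_0$, $1 \leq y \leq b$, $\mu \in \mathcal{M}$, and
\begin{equation}\label{mu-bound}
|\mu(e^{\zeta\,\cdot})| \leq e^{y\re^+\zeta + \theta N}, \qquad |\zeta| \leq RN,
\end{equation}
then $|\mu(h)| \leq e^{3\theta N}(\|h\|_y + e^{-N})$ for all $h$ with $\|h\|_{b,\eta} \leq e^{CN}$.
\end{lemma}
\begin{proof}
Truncating the Chebyshev series of $h$ on $[0,b]$, we find a polynomial $P$ of degree at most $C_1N$ with $\|h - P\|_{b,\eta'} \leq e^{-2N}$. Here $C_1$ and $\eta'$ depend only on $b$, $\eta$ and $C$. It therefore suffices to show that $|\mu(P)| \leq e^{2\theta N}\|P\|_y$ for large $N$.

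Let $\Gamma_1$ and $\Gamma_0$ be the boundaries of the rectangles $[-2,b+2] + i[-2,2]$ and $[-\varepsilon, y+\varepsilon] + i[-\varepsilon,\varepsilon]$. By the Bernstein--Walsh inequality, we can choose $\varepsilon \in (0,1)$ and $C_2$, independently of $y$ and $N$, such that
$$
|P| \leq e^{\theta N/2}\|P\|_y \text{ on } \Gamma_0, \qquad |P| \leq e^{C_2N}\|P\|_y \text{ on and inside } \Gamma_1.
$$
Put $R = (C_2+1)/\varepsilon$. Label the right, upper, left and lower sides of both rectangles by $\omega = 1,-i,-1,i$, respectively, and define the entire functions
$$
B_\omega(w) = \int_0^{RN\omega}\mu(e^{\zeta\,\cdot})e^{-w\zeta}d\zeta.
$$
If $w$ lies on the side $\Gamma_{1,\omega}$ and $s \in D(b,1)$, then $\re((w-s)\omega) \geq 1$. Hence $(w-s)^{-1}$ differs from $\int_0^{RN\omega}e^{(s-w)\zeta}d\zeta$ by at most $e^{-RN}$. Cauchy's formula gives
$$
\mu(P) = \sum_\omega\frac{1}{2\pi i}\int_{\Gamma_{1,\omega}}P(w)B_\omega(w)dw + O(e^{-N}\|P\|_y).
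$$
Replace each side $\Gamma_{1,\omega}$ by $\Gamma_{0,\omega}$ and the two segments joining their corresponding endpoints. On $\Gamma_{0,\omega}$ we have $|B_\omega| \leq RNe^{\theta N}$, by \eqref{mu-bound}.

Each joining segment is traversed twice, in opposite directions, so the integrand on it is $P(B_\omega - B_{\omega'})$ for adjacent labels $\omega,\omega'$. The difference $B_\omega(w) - B_{\omega'}(w)$ is an integral over the quarter circle from $RN\omega'$ to $RN\omega$. For $w$ on the segment and $\zeta$ on this quarter circle,
$$
\re(w\zeta) \geq y\re^+\zeta + \varepsilon RN.
$$
So $|B_\omega(w) - B_{\omega'}(w)| \leq 2RNe^{\theta N - (C_2+1)N}$. Adding the contributions gives the required bound.
\end{proof}

\subsection{Products of symbols}
For $\nu > 0$ and holomorphic functions $p,q$ of two variables we define
$$
(p \# q)(w,\zeta) := \frac{\nu}{\pi}\int_{|v| \leq 1}p(w,\zeta + \bar v)q(w+v,\zeta)e^{-\nu|v|^2}dm(v),
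$$
where $m$ is the area measure. This is a truncated form of the composition law for symbols of differential operators. The product can be much smaller than $pq$ at individual points. The next lemma shows that it cannot be exponentially small everywhere. We denote by $B_r$ the ball of radius $r$ about a fixed point of $\C^2$.

\begin{lemma}\label{product}
Let $\nu = \nu_j \to \infty$, and let $p = p_j$ and $q = q_j$ be holomorphic on $B_5$. If $\nu^{-1}\log|p|$ and $\nu^{-1}\log|q|$ tend to $0$ in $L^1_{\mathrm{loc}}(B_5)$, then
$$
\sup_{B_{1/2}}|p \# q| \geq e^{-o(\nu)}.
$$
\end{lemma}
\begin{proof}
Put $\alpha = \nu^{-1}\log|p|$ and fix a small absolute constant $\theta > 0$. Gradients are taken in $\R^4$.

\emph{Step 1: the contact set.} Let $\Gamma$ be the compact set of all $z$ at which, for some $c \in \overline{B}_{1/4}$, the function $\alpha - \theta|\cdot - c|^2$ attains its maximum over $\overline{B}_4$. We have $\alpha \leq o(1)$ on $\overline{B}_4$. By the $L^1$-convergence, within distance $o(1)$ of any such $c$ there is a point where $\alpha \geq -o(1)$. Consequently, uniformly for $z \in \Gamma$ and the corresponding $c$,
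$$
\alpha(z) = o(1), \qquad z - c = o(1).
$$
In particular, $p(z) \neq 0$, so $\alpha$ is harmonic near $z$, and $\nabla\alpha(z) = 2\theta(z-c) = o(1)$. If $\ell_z$ denotes the affine function tangent to $\alpha$ at $z$, then
\begin{equation}\label{contact}
\alpha(z') \leq \ell_z(z') + \theta|z'-z|^2, \qquad z \in \Gamma, \, z' \in \overline{B}_4.
\end{equation}
The smooth mapping $z \mapsto z - \nabla\alpha(z)/(2\theta)$ sends $\Gamma$ onto $\overline{B}_{1/4}$. On $\Gamma$ its Jacobian matrix is positive semidefinite, by \eqref{contact}, and has trace $4$. Its determinant is therefore at most $1$, and the area formula gives $|\Gamma| \geq |B_{1/4}|$.

\emph{Step 2: $\nabla\alpha$ is $C\theta$-Lipschitz on $\Gamma$, with $C$ absolute.} Let $z_1,z_2 \in \Gamma$, $d = |z_1-z_2|$, and $g = \ell_{z_1} - \ell_{z_2}$. On the ball $B(z_1,2d)$ we have $\alpha \leq \ell_{z_1} - g^+ + 9\theta d^2$, by \eqref{contact}. The sub-mean value inequality at $z_1$ shows that the mean of $g^+$ over this ball is at most $9\theta d^2$. Hence its mean over $B(z_2,d)$ is at most $144\theta d^2$. Also $g(z_2) \geq -\theta d^2$, by \eqref{contact}. Since $g$ is affine, it follows that $|\nabla g| \leq C\theta d$.

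\emph{Step 3: matching two contact points.} Let $\Gamma'$ be the contact set of $\nu^{-1}\log|q|$. Define
$$
\Phi(w,\zeta) = \Big(w + \frac{\partial_\zeta p}{\nu p}, \, \zeta\Big) \text{ on } \Gamma, \qquad \Psi(w,\zeta) = \Big(w, \, \zeta + \frac{\partial_w q}{\nu q}\Big) \text{ on } \Gamma'.
$$
Both mappings move points by $o(1)$, so their images lie in a ball $B_{1/4+o(1)}$. By Step 2 they have inverses with Lipschitz constant $(1-C\theta)^{-1}$. If $\theta$ is small, both images thus have measure at least $\frac34|B_{1/4}|$, and they intersect for large $j$. We obtain $(w_1,\zeta_1) \in \Gamma$ and $(w_2,\zeta_2) \in \Gamma'$ with
$$
v_0 := w_2 - w_1 = \frac{\partial_\zeta p}{\nu p}(w_1,\zeta_1) = o(1), \qquad \xi_0 := \zeta_1 - \zeta_2 = \frac{\partial_w q}{\nu q}(w_2,\zeta_2) = o(1).
$$
By \eqref{contact} and its analogue for $q$, we may write, for $|v| \leq 1$,
$$
p(w_1,\zeta_1+v) = p(w_1,\zeta_1)e^{\nu v_0v}A_1(v), \qquad q(w_2+v,\zeta_2) = q(w_2,\zeta_2)e^{\nu\xi_0v}A_2(v),
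$$
where $A_1$ and $A_2$ are holomorphic, $A_k(0) = 1$, and $|A_k(v)| \leq e^{\theta\nu|v|^2}$.

\emph{Step 4: evaluation at $(w_1,\zeta_2) \in B_{1/2}$.} Put
$$
F(\xi,v) = p(w_1,\zeta_2+\xi)q(w_1+v,\zeta_2)e^{-\nu\xi v}, \qquad I(s) = \frac{\nu}{\pi}\int_{|v| \leq 1}F(s\xi_0 + \bar v, sv_0 + v)dm(v).
$$
Then $I(0) = (p\#q)(w_1,\zeta_2)$. Differentiating the integrand with respect to $s$ is the same as applying $\xi_0\partial_{\bar v} + v_0\partial_v$ to it. By Green's formula, $I'(s)$ is an integral over $|v| = 1$, where the integrand is at most $e^{-\nu + o(\nu)}$ in modulus for $0 \leq s \leq 1$. Hence $|I(1) - I(0)| \leq e^{-\nu+o(\nu)}$. Moreover,
$$
I(1) = p(w_1,\zeta_1)q(w_2,\zeta_2)e^{-\nu\xi_0v_0} \cdot \frac{\nu}{\pi}\int_{|v| \leq 1}A_1(\bar v)A_2(v)e^{-\nu|v|^2}dm(v).
$$
The first factor has modulus $e^{o(\nu)}$. By Parseval's identity and the Cauchy--Schwarz inequality, the mean of $A_1(\bar v)A_2(v)$ over $|v| = \rho$ differs from $1$ by at most $e^{2\theta\nu\rho^2} - 1$. So the second factor differs from $1$ by at most $e^{-\nu} + 2\theta/(1-2\theta)$, which is less than $1/2$. Thus $|I(0)| \geq e^{-o(\nu)}$.
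\end{proof}

\begin{proof}[Proof of Proposition \ref{Titchmarsh}]
Suppose that $\psi$ is not constant on $[c,\phi(a)]$. As $\psi$ is locally Lipschitz, $\psi' > 0$ on a subset of $(c,\phi(a))$ of positive measure. As $\phi$ is Lipschitz on $[1,a]$, the points of $[1,a]$ where $\phi'$ vanishes or does not exist are mapped to a null set. Hence there is $x_0 \in (1,a)$ such that
$$
y_0 := \phi(x_0) > 1, \qquad \kappa := \phi'(x_0) > 0, \qquad \lambda := \psi'(y_0) > 0.
$$
With parameters as in \eqref{order}, define
\begin{align*}
p(w,\zeta) &= \widehat{S}_n(x_0 + \delta w/\kappa, N\zeta)e^{-N(y_0+\delta w)\zeta}, \\
q(w,\zeta) &= \widehat{T}_n(y_0 + \delta w, N\zeta/\lambda)e^{-N\psi(y_0)\zeta/\lambda - \nu w\zeta}.
\end{align*}
By Lemma \ref{blow-up}, $\nu^{-1}\log|p|$ and $\nu^{-1}\log|q|$ tend to $0$ in $L^1_{\mathrm{loc}}(\C \times \C_+)$; for $q$ we substitute $(\lambda w,\zeta/\lambda)$ for $(w,\zeta)$. In particular, $|p|$ and $|q|$ are at most $e^{o(\nu)}$ on compact sets. We claim that, for large $j$,
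\begin{equation}\label{claim}
|(p\#q)(w,\zeta)| \leq e^{-\nu/4}, \qquad w \in [-1,1], \, |\zeta - 10| \leq 1.
\end{equation}
This leads to a contradiction. Indeed, $|p\#q| \leq e^{o(\nu)}$ for complex $|w| \leq 1$ and $|\zeta - 10| \leq 1$. The two-constants theorem then gives $|p\#q| \leq e^{-c_0\nu}$ for $|w| \leq 1/2$ and the same $\zeta$, with some fixed $c_0 > 0$. This contradicts Lemma \ref{product} for the balls centred at $(0,10)$.

To prove \eqref{claim}, fix such $w$ and $\zeta$; all estimates below are uniform in them. Write $y = y_0 + \delta(w + s)$ and put
$$
G(s) = q(w+s,\zeta), \qquad \widetilde{G}(s) = \frac{\nu}{\pi}\int_{|v| \leq 1}G(v)e^{\nu\bar vs - \nu|v|^2}dm(v),
$$
$$
f(y) = e^{\nu\zeta s}G(s), \qquad g(y) = e^{\nu\zeta s}\widetilde{G}(s).
$$
Explicitly,
\begin{align*}
f(y) &= \widehat{T}_n(y,N\zeta/\lambda)e^{-N\psi(y_0)\zeta/\lambda - \nu w\zeta}, \\
g(y) &= \frac{\nu}{\pi}\int_{|v| \leq 1}G(v)e^{-\nu|v|^2}e^{N(\zeta+\bar v)(y - y_0 - \delta w)}dm(v).
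\end{align*}
So $f$ belongs to the range of $T_n$, whence $S_nf = 0$, and $g$ is a superposition of exponentials. For $x = x_0 + \delta w/\kappa$ we obtain
\begin{equation}\label{identity}
(p\#q)(w,\zeta) = (S_ng)(x) = (S_n(g-f))(x).
\end{equation}

We now estimate $g - f$ on $[0,y_1]$, where $y_1 = y_0 + \delta(w + 1/100)$. The Taylor coefficients of $G$ at $0$ satisfy $|G_k| \leq e^{o(\nu)}4^{-k}$. Integration in polar coordinates gives $\widetilde{G}(s) = \sum_k \gamma_kG_ks^k$, where
$$
0 \leq 1 - \gamma_k = \frac{1}{k!}\int_\nu^\infty \tau^ke^{-\tau}d\tau \leq 2^{k+1}e^{-\nu/2}.
$$
Hence $|G - \widetilde{G}| \leq e^{-\nu/2+o(\nu)}$ on $[-1,1]$. Since $\re\zeta \leq 11$, we get $|g-f| \leq e^{-\nu/3}$ for $-1 \leq s \leq 1/100$.

For $s \leq -1$ we have $|g| \leq e^{-8\nu+o(\nu)}$, because $\re(\zeta+\bar v) \geq 8$. For $s \leq -1$ and $y \geq 0$, property (H1) gives
$$
\frac{1}{N}\log|\widehat{T}_n(y,N\zeta/\lambda)| \leq \psi(\max\{y,1\})\frac{\re\zeta}{\lambda} + \delta^2 \leq \Big(\frac{\psi(y_0)}{\lambda} + \delta(w-1)\Big)\re\zeta + o(\delta),
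$$
so that $|f| \leq e^{-9\nu+o(\nu)}$. Altogether, $\|g-f\|_{y_1} \leq e^{-\nu/3}$ for large $j$.

Choose $b \geq y_0 + 1$ such that \eqref{ab} holds for the operators $S_n$. The functionals $h \mapsto (S_nh)(x')$, with $x' \in [0,a]$, form an equicontinuous subset of $H[0,b]'$. By \eqref{S1} and the formulas for $f$ and $g$, we have $\|g-f\|_{b,\eta} \leq e^{CN}$ with $\eta$ and $C$ independent of $j$. Let $R$ and $N_0$ be given by Lemma \ref{support} for $\theta = \delta^2$. By (H1), if $n$ is large in terms of $j$ and $t$, then $N \geq N_0$ and
$$
|\widehat{S}_n(x',\zeta')| \leq e^{\phi(x')\re^+\zeta' + \delta^2N}, \qquad x' \in [1,a], \, |\zeta'| \leq RN.
$$
Finally, $\phi(x) = y_0 + \delta w + o(\delta) \leq y_1$ for large $j$. So Lemma \ref{support} and \eqref{identity} yield
$$
|(p\#q)(w,\zeta)| \leq e^{3\delta\nu}(e^{-\nu/3} + e^{-N}),
$$
which proves \eqref{claim}.
\end{proof}

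\section{Complemented subspaces and Schauder decompositions}\label{sect-C}
Theorems \ref{main-1} and \ref{main-2} will be deduced from the following dichotomy.

\begin{theorem}\label{dichotomy} \mbox{}
\begin{itemize}
\item[$(i)$] If $P$ is a projection on $X$, then exactly one of $P$ and $1-P$ is small.
\item[$(ii)$] If a sequence of projections $P_n$ on $X$ converges pointwise to the identity, then $1 - P_n$ is small for all large $n$.
\end{itemize}
\end{theorem}

\subsection{Projections}
We first obtain the dichotomy at each large scale, and then show that it cannot change from one scale to another.

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Let $\mathcal{P}$ be an equicontinuous set of projections that is closed under $P \mapsto 1-P$. With $b(\cdot)$ as in \eqref{ab}, put $b_0 = \max\{1,b(1)\}$ and $b_1 = \max\{b_0,b(b_0)\}$. For $P \in \mathcal{P}$ define
$$
m_P(a,N) = \frac{1}{N}\max\{\log^+|\widehat{P}(x,\zeta)| \mid 0 \leq x \leq a, \, |\zeta| \leq N\}.
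$$
This is continuous in $N > 0$ and non-decreasing in $a$. The symbols of $P$ and $1-P$ add up to $e^{x\zeta}$, so
\begin{equation}\label{max}
\max\{m_P(a,N),m_{1-P}(a,N)\} \geq a - \frac{\log 2}{N}.
\end{equation}
Let $a \geq b_1+3$. We claim that there is $N(a) \geq 1$ such that
\begin{equation}\label{min}
\min\{m_P(a,N),m_{1-P}(a,N)\} \leq b_1+1, \qquad P \in \mathcal{P}, \, N \geq N(a).
\end{equation}
Otherwise \eqref{min} fails along sequences $P_n \in \mathcal{P}$ and $N_n \to \infty$. After passing to a subsequence, $(P_n,N_n)_n$ and $(1-P_n,N_n)_n$ have limit functions, with types $\phi$ and $\psi$. By (H1), both $\phi(a)$ and $\psi(a)$ are at least $b_1+1$. By \eqref{max} and (H1), one of them is at least $a$; by symmetry we may assume that $\phi(a) \geq a$. Since $P_n(1-P_n) = 0$, Proposition \ref{Titchmarsh} shows that $\psi$ is constant on $[b_0,a]$. Hence $\psi(a) = \psi(b_0) \leq b_1$, a contradiction.

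Fix $P \in \mathcal{P}$. By \eqref{max} and \eqref{min}, the two conditions $m_P(a,N) \leq b_1+1$ and $m_{1-P}(a,N) \leq b_1+1$ define disjoint closed sets covering $[N(a),\infty)$. So there is $Q \in \{P,1-P\}$ such that
\begin{equation}\label{choice}
m_Q(a,N) \leq b_1+1 < m_{1-Q}(a,N), \qquad N \geq N(a).
\end{equation}
By monotonicity in $a$, the choice of $Q$ does not depend on $a$. Lemma \ref{small} shows that $Q$ is small. As the identity is not small, $1-Q$ is not. This proves $(i)$.

In the situation of $(ii)$, the set $\mathcal{P}$ of all $P_n$ and $1-P_n$ is equicontinuous because $X$ is barrelled. Put $a = b_1+3$. Then $1-P_n \to 0$ uniformly on the compact set $\{e^{\zeta\,\cdot} \mid |\zeta| \leq N(a)\}$, so $m_{1-P_n}(a,N(a)) \to 0$. For large $n$, the projection $Q$ in \eqref{choice} is therefore $1-P_n$.
\end{proof}

\subsection{Complemented subspaces}
To identify the large summand, we need a copy of $\Lambda'_0(n)$ inside it.

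\begin{lemma}\label{copy}
Let $Q$ be a small projection on $X$. Then $\ker Q$ has a complemented subspace isomorphic to $\Lambda'_0(n)$.
\end{lemma}
\begin{proof}
Write $\Lambda = \Lambda'_0(n)$. Let $Q$ extend to $H[0,b]$ and put $J = [b+2,b+17]$. For $n \geq 1$, let $\chi_n$ be the convolution of the indicator function of $[b+2,b+2+2\pi]$ with $n$ copies of the uniform probability density on $[0,8/n]$. These cut-off functions of Ehrenpreis type are supported in $J$ and satisfy
$$
\sum_{l \in \Z}\chi_n(x+2\pi l) = 1, \qquad \|\chi_n^{(k)}\|_{L^\infty} \leq (n/4)^k \quad (k \leq n).
$$
Define $Vf = \big(\frac{1}{2\pi}\int f(x)\chi_n(x)e^{-inx}dx\big)_{n \geq 1}$. Suppose that $f$ is holomorphic and bounded by $1$ within distance $\varepsilon \leq 1$ of $J$. Integrating by parts $k = \lfloor\varepsilon n/4\rfloor$ times gives
$$
|(Vf)_n| \leq 3n^{-k}(n/4 + k/\varepsilon)^k \leq 3 \cdot 2^{-k}.
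$$
So $V : H(J) \to \Lambda$ is continuous. It is a left inverse of $W_0c = \sum_nc_ne^{inx}$.

Next, put
$$
\gamma_n(z) = \sqrt{n/\pi}\int_{b+1}^\infty e^{-n(z-s)^2}ds, \qquad (Wc)(z) = \sum_nc_ne^{inz}\gamma_n(z).
$$
Write $y = \im z$. Since $|\gamma_n(z)| \leq e^{ny^2}$, the mapping $W : \Lambda \to X$ is continuous. Furthermore, $|\gamma_n(z)| \leq e^{ny^2 - n/4}$ if $\re z \leq b+1/2$, and $|1-\gamma_n(z)| \leq e^{ny^2-n/4}$ if $\re z \geq b+3/2$. Hence $W : \Lambda \to H[0,b]$ and $W - W_0 : \Lambda \to H(J)$ map the neighbourhood $\{\sup_n|c_n| \leq 1\}$ to bounded sets, and so they are compact. It follows that
$$
V(1-Q)W = 1 + V(W-W_0) - VQW
$$
is a compact perturbation of the identity of $\Lambda$. By Riesz theory \cite[Chapter VIII]{RR}, it restricts to an automorphism of a closed subspace $\Lambda_1$ of finite codimension. Then $(1-Q)W\Lambda_1$ is complemented in $\ker Q$ and isomorphic to $\Lambda_1$. Finally, $\Lambda_1 \cong \Lambda$, because closed subspaces of the same finite codimension are isomorphic and $\Lambda \cong \C \times \Lambda$.
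\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
Again write $\Lambda = \Lambda'_0(n)$. By a theorem of Mityagin \cite[Corollary 29.20]{MV}, every infinite-dimensional complemented subspace of a nuclear power series space of finite type is isomorphic to a power series space of finite type. Together with duality and a comparison of diametral dimensions, this shows that a complemented subspace $F$ of $\Lambda$ is either finite-dimensional or isomorphic to $\Lambda'_0(\beta)$ with $n = O(\beta_n)$. In both cases $\Lambda \times F \cong \Lambda$. Conversely, each such $\Lambda'_0(\beta)$ is isomorphic to the coordinate subspace of $\Lambda$ given by the indices $n + \lceil\beta_n\rceil$.

Let $X = E \oplus F$. By Theorem \ref{dichotomy}, we may assume that the projection onto $F$ is small. Then $F$ is isomorphic to a complemented subspace of $\Lambda$. By Lemma \ref{copy}, $E \cong E_0 \times \Lambda$ for some $E_0$, and hence
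$$
X \cong E_0 \times \Lambda \times F \cong E_0 \times \Lambda \cong E.
$$
Since $X$ is not an $(LB)$-space, this proves $(i)$. Part $(ii)$ follows, as $\Lambda$ is complemented in $X$ by Lemma \ref{copy} with $Q = 0$.
\end{proof}

\subsection{Schauder decompositions}
Recall that a Schauder decomposition of $X$ is given by projections $Q_k$ with $Q_kQ_l = 0$ for $k \neq l$ and $f = \sum_kQ_kf$ for all $f \in X$. Its blocks are the ranges of the $Q_k$.

\begin{proof}[Proof of Theorem \ref{main-2}]
$(i)$ By Theorem \ref{dichotomy}$(ii)$, $1 - \sum_{k \leq n}Q_k$ is small for some $n$. Since the identity is not small, some $Q_k$ is not small. Then $1 - Q_k$ is small, and its range is the closed span of the other blocks. Now apply Theorem \ref{main-1}$(i)$.

$(ii)$ Suppose that finite rank projections $P_n$ converge pointwise to the identity. For large $n$, both the range and the kernel of $P_n$ are $(LB)$-spaces, by Theorem \ref{dichotomy}$(ii)$. This contradicts Theorem \ref{main-1}$(i)$.

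For the positive statement we use Mittag-Leffler's summation method \cite[Section 8.10]{Hardy}: if $f(z) = \sum_na_nz^n$ extends holomorphically to a domain that is star-shaped with respect to $0$, then
$$
\sum_{n=0}^\infty\frac{a_nz^n}{\Gamma(1+n/k)} \longrightarrow f(z), \qquad k \to \infty,
$$
locally uniformly on this domain. The sets $D(a,\varepsilon)$ are convex, so for $f \in X$ the convergence holds in $X$. Choose $n_k$ such that $\Gamma(1+n/k) \geq k^n$ for $n > n_k$. The part of the series with $n > n_k$ tends to $0$ locally uniformly on $\C$ as $k \to \infty$. Hence the sums over $n \leq n_k$ define finite rank operators converging pointwise to the identity.
\end{proof}

\subsection{Applications}
We conclude with the isomorphic classification over intervals. Recall that a space is \emph{primary} if, in each decomposition into two summands, one summand is isomorphic to the whole space.

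\begin{theorem}\label{intervals}
Let $I$ and $J$ be intervals with non-empty interior. Then $\A(I) \cong \A(J)$ if and only if $I$ and $J$ are homeomorphic. The space $\A[0,\infty)$ is primary and not stable. The space $\A(\R)$ is not primary.
\end{theorem}
\begin{proof}
After a real analytic change of variable, each interval is $[0,1]$, $[0,\infty)$ or $\R$. Only the first one gives an $(LB)$-space. By Theorem \ref{main-1}$(i)$, $X$ is primary and $X \not\cong X \times X$. The remaining assertions follow from \eqref{square}.
\end{proof}

\begin{corollary}
Let $\Omega \subseteq \R^d$ be open and non-empty. Then the space $\A(\Omega)$ of real analytic functions on $\Omega$ has a complemented subspace that has no finite-dimensional decomposition and no basis.
\end{corollary}
\begin{proof}
A component of the intersection of $\Omega$ with a straight line is a closed analytic submanifold of $\Omega$. Parametrize it by a real analytic diffeomorphism $\gamma$ defined on $\R$. By the Cartan--Grauert extension theorem \cite{Cartan, Grauert}, $\gamma^{-1}$ extends to a real analytic function $\rho : \Omega \to \R$. The operator $f \mapsto f \circ \gamma$ is a left inverse of $g \mapsto g \circ \rho$. So $\A(\R)$, and hence $X$, is isomorphic to a complemented subspace of $\A(\Omega)$. Now use Theorem \ref{main-2}.
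\end{proof}

Our method does not settle the corresponding questions for the whole line. By \eqref{square}, operators on $\A(\R)$ are $2 \times 2$ matrices of operators on $X$, and Proposition \ref{Titchmarsh} has no direct analogue for matrices.

\begin{problem}
Does $\A(\R)$ have a finite-dimensional decomposition? Does it have a complemented subspace that is not an $(LB)$-space and is isomorphic to neither $\A[0,\infty)$ nor $\A(\R)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Azarin} V. Azarin, \emph{Growth theory of subharmonic functions}, Birkh\"auser, Basel, 2009.

\bibitem{Cabre} X. Cabr\'e, \emph{Nondivergent elliptic equations on manifolds with nonnegative curvature}, Comm. Pure Appl. Math. \textbf{50} (1997), 623--665.

\bibitem{Cartan} H. Cartan, \emph{Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes}, Bull. Soc. Math. France \textbf{85} (1957), 77--99.

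\bibitem{D} A. Debrouwere, \emph{Sequence space representations for spaces of entire functions with rapid decay on strips}, arXiv preprint, March 2020.

\bibitem{DN} A. Debrouwere, L. Neyt, \emph{A Pe\l czy\'nski-Vogt decomposition result for $(PLS)$-spaces and sequence space representations}, arXiv:2511.23130.

\bibitem{Dom} P. Doma\'nski, \emph{Notes on real analytic functions and classical operators}, Contemp. Math. \textbf{561} (2012), 3--47.

\bibitem{DFV} P. Doma\'nski, L. Frerick, D. Vogt, \emph{Fr\'echet quotients of spaces of real-analytic functions}, Studia Math. \textbf{159} (2003), 229--245.

\bibitem{DV} P. Doma\'nski, D. Vogt, \emph{The space of real-analytic functions has no basis}, Studia Math. \textbf{142} (2000), 187--200.

\bibitem{GM} W. T. Gowers, B. Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. \textbf{6} (1993), 851--874.

\bibitem{Grauert} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. \textbf{68} (1958), 460--472.

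\bibitem{Hardy} G. H. Hardy, \emph{Divergent series}, Clarendon Press, Oxford, 1949.

\bibitem{H1} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, Berlin, 1983.

\bibitem{H2} L. H\"ormander, \emph{The analysis of linear partial differential operators II}, Springer, Berlin, 1983.

\bibitem{H3} L. H\"ormander, \emph{Remarks on Holmgren's uniqueness theorem}, Ann. Inst. Fourier \textbf{43} (1993), 1223--1251.

\bibitem{HS} L. H\"ormander, R. Sigurdsson, \emph{Growth properties of plurisubharmonic functions related to Fourier-Laplace transforms}, J. Geom. Anal. \textbf{8} (1998), 251--311.

\bibitem{L1994} M. Langenbruch, \emph{Continuous linear right inverses for convolution operators in spaces of real analytic functions}, Studia Math. \textbf{110} (1994), 65--82.

\bibitem{L2012} M. Langenbruch, \emph{Bases in spaces of analytic germs}, Ann. Polon. Math. \textbf{106} (2012), 223--242.

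\bibitem{L2016} M. Langenbruch, \emph{On the diametral dimension of weighted spaces of analytic germs}, Studia Math. \textbf{233} (2016), 85--100.

\bibitem{Martineau} A. Martineau, \emph{Sur la topologie des espaces de fonctions holomorphes}, Math. Ann. \textbf{163} (1966), 62--88.

\bibitem{MV} R. Meise, D. Vogt, \emph{Introduction to functional analysis}, Clarendon Press, Oxford, 1997.

\bibitem{RR} A. P. Robertson, W. Robertson, \emph{Topological vector spaces}, Cambridge University Press, 1964.

\bibitem{Savin} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem{Sj} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque \textbf{95} (1982), 1--166.

\bibitem{Vogt} D. Vogt, \emph{Sequence space representations of spaces of test functions and distributions}, in: Functional analysis, holomorphy, and approximation theory, Lecture Notes in Pure and Appl. Math. \textbf{83}, Dekker, New York, 1983, 405--443.

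\end{thebibliography}

\end{document}
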